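\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fD}{\mathfrak D}
\newcommand{\tI}{\widetilde I}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Leading invariants of toric Calabi--Yau threefolds]
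{Leading Gromov--Witten and Gopakumar--Vafa invariants\\
of general toric Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Yang found a structural formula for the first $3d$ coefficients of the
degree $d$ Gromov--Witten series of local $\bP^2$, and raised the problem of
extending it to toric Calabi--Yau threefolds. We prove such a formula for every
semi-projective toric Calabi--Yau threefold, with any number of compact divisors,
Fano or not. It holds in all directions of the Mori cone outside a nowhere dense
set, and the number of coefficients it computes is quadratic in the degree. The
divisors which contribute are selected by a quadratic optimization problem. As an
application we obtain formulas of G\"ottsche--Yau--Zaslow type, involving lattice
theta series, for leading Gopakumar--Vafa invariants of classes spread over several
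divisors. For local $\bP^2$ the argument gives the full range conjectured by Wang
and Yang.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $X$ be a smooth toric Calabi--Yau threefold, always assumed semi-projective.
Its Gromov--Witten invariants $K^g_\beta$ are determined by the topological vertex
\cite{akmv,lllz,moop}. Write
\[
\sum_\beta I(\beta)\,t^\beta
=\exp\Big(\sum_{\beta\neq0}\sum_{g\ge0}K^g_\beta\,\lambda^{2g-2}t^\beta\Big),
\qquad q=e^{i\lambda}.
\]
Each $I(\beta)$ is a rational function of $q$, which we expand as a Laurent series
in $q^{-1}$. Its leading terms record the curves of highest genus. The vertex
expresses them as sums over many partitions, and does not show how they depend on
$\beta$.

For local $\bP^2$ this dependence is very regular. Following observations of Katz,
Klemm and Vafa \cite{kkv}, Guo and Zhou \cite{gz} described about $2d$ leading
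coefficients in degree $d$ by quasimodular forms. Guo and Wu \cite{gw} applied this
to Betti numbers of moduli of sheaves. Put
\[
[a]=1-q^{-a},\qquad [\infty]!=\prod_{a\ge1}[a],\qquad
\Sigma=\sum_{i\ge1}\frac{q^{-i}}{(1-q^{-i})^2},
\]
and write $f=g|_{q^{\ge m}}$ if $f$ and $g$ agree in all degrees $\ge m$. Wang and
Yang \cite[Theorem 1.2]{wy} proved the case $k=3$ of
\begin{equation}\label{eq-WY}
\begin{split}
I(d)=\frac{(-1)^dq^{\frac12d(d-3)}}{([\infty]!)^3}
\sum_{a=0}^{k-1}&(-1)^aq^{-a(d-a+3)-\frac12a(a-3)}I(a)\\
&\cdot\Big(\binom{d+2-a}{2}+3a-3\Sigma\Big)\Big|_{q^{>\frac12d(d-3)-k(d-k+3)}}.
\end{split}
\end{equation}
They conjectured \eqref{eq-WY} for all $k$, and they expected a similar description
for general (local) toric Calabi--Yau threefolds.

This paper addresses the general problem. Its new feature is that $X$ may contain
many compact surfaces. They need not be Fano, they compete for a given curve class,
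and a curve of maximal genus may be spread over several of them.

The closest earlier results concern one surface, or Picard rank one. Toda
\cite{toda} used wall-crossing to derive a recursion for stable pair invariants of
local $\bP^2$, whose coefficients involve counts of sheaves of all ranks. Pi, Shen,
Si and Zhang \cite{pssz} proved an asymptotic product formula for refined BPS
invariants of local del Pezzo surfaces. For compact threefolds, curves of high genus
are related to sheaves on surfaces in \cite{dm,ft,afkps}.

\subsection{Description of the main results}

Let $S_v$, $v\in V$, be the compact toric divisors of $X$, with canonical classes
$K_v$ and Euler numbers $e(S_v)$. Fix a total order on $V$. For classes on $S_v$,
products are intersection numbers on $S_v$, and $\delta\ge\delta'$ means that
$\delta-\delta'$ lies in the real effective cone of $S_v$. For $\omega$ in the Mori
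cone $\NE(X)\subset H_2(X,\bR)$ define
\begin{equation}\label{eq-Phi}
\Phi(\omega)=\max\Big\{\half\sum_{v\in V}\sigma_v^2\ :\
\sigma_v\text{ nef on }S_v,\quad \omega-\sum_v\sigma_v\in\NE(X)\Big\}.
\end{equation}
We show in Theorem \ref{thm-degree} that, for every effective class $\beta$,
\[
\deg I(\beta)=\Phi(\beta)+O(|\beta|^{3/2}).
\]
If $V\ne\emptyset$, then $\Phi$ is positive on the interior of $\NE(X)$.

Take a maximizer in \eqref{eq-Phi} and discard its members of square zero. We call
the remaining tuple $(\sigma_v)_{v\in D}$ an \emph{optimal decomposition} of
$\omega$, with \emph{support} $D\subset V$. We call $\omega$ \emph{regular} if any
two optimal decompositions agree on the intersection of their supports. In that
case $H_v$ denotes the common value of $\sigma_v$, and $\fD(\omega)$ the set of
supports. In each face of $\NE(X)$ the non-regular classes lie in a semialgebraic
subset of smaller dimension (Lemma \ref{lem-regular}).

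Put $\tI(\beta)=\epsilon(\beta)I(\beta)$, where $\epsilon:H_2(X,\bZ)\to\{\pm1\}$ is
the character defined in \S\ref{sec-GW}. For local $\bP^2$ it is $(-1)^d$. For a
class $\delta$ on $S_v$ and a class $\alpha$ on $X$ put
\begin{align*}
Q_v(\delta,\alpha)&=\half\delta(\delta+K_v)+S_v\cdot\alpha,\\
W_v(\delta,\alpha)&=\frac{q^{Q_v(\delta,\alpha)}}{([\infty]!)^{e(S_v)}}
\Big(1+\half\delta(\delta-K_v)-S_v\cdot\alpha-e(S_v)\,\Sigma\Big).
\end{align*}
For a tuple $(\delta_v)_{v\in D}$ write $\delta_{>v}=\sum_{w\in D,\,w>v}\delta_w$.

\begin{Theorem}[=Theorem \ref{thm-main}]\label{intro-main}
Let $\omega\in\NE(X)$ be regular with $\Phi(\omega)>0$. There is $c>0$ such that,
for all $d\ge1/c$ and all effective classes $\beta$ with $|\beta-d\omega|\le cd$,
\begin{equation}\label{eq-main}
\tI(\beta)=\sum_{D\in\fD(\omega)}\
\sum_{\substack{(\delta_v)_{v\in D}\\ \delta_v\ge dH_v/2}}
\tI(\alpha)\prod_{v\in D}W_v(\delta_v,\alpha+\delta_{>v})
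\ \Big|_{q^{\ge\deg I(\beta)-cd^2}}.
\end{equation}
Here $\delta_v\in H_2(S_v,\bZ)$ and $\alpha=\beta-\sum_{v\in D}\delta_v$. The sum
has finitely many nonzero terms.
\end{Theorem}

The proof removes one divisor at a time. The one-step formula, Theorem
\ref{thm-step}, holds for every class $\beta$, and its range of validity involves no
unspecified constant. For local $\bP^2$ it contains the theorem of Wang and Yang
together with their conjecture.

\begin{Corollary}[=Corollary \ref{cor-P2}]
Formula \eqref{eq-WY} holds for all $d\ge2$ and $k\ge1$.
\end{Corollary}

We then turn to the transformed Gopakumar--Vafa invariants $N^g_\beta$, recalled in
\S\ref{sec-GW}. Let $H$ be an ample divisor on $X$, and let $h$ be its least degree
on a nonzero effective curve class. For $\emptyset\ne D\subset V$ put
$S_D=\sum_{v\in D}S_v$. We call $(H,D)$ \emph{dominant} if $(H|_{S_v})_{v\in D}$ is
the only optimal decomposition of $H\cdot S_D$.

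\begin{Theorem}[=Theorem \ref{thm-GV}]\label{intro-GV}
Let $(H,D)$ be dominant, with $S_D$ connected. Fix
$\beta_0\in\sum_{v\in D}H_2(S_v,\bZ)$, and put
\[
\beta=dH\cdot S_D+\beta_0,\qquad
p_d=\half d^2H^2S_D+\half dHS_D^2+dH\cdot\beta_0 .
\]
There is a constant $c_0$ such that, for all large integers $d$,
\begin{equation}\label{eq-GV}
\sum_gN^g_\beta\,q^g=-\epsilon(\beta)\,q\,[1]^2[2]
\sum_{\substack{\delta_v\in H_2(S_v,\bZ),\ v\in D\\ \sum\delta_v=\beta}}\
\prod_{v\in D}W_v(\delta_v,\delta_{>v})\ \Big|_{q^{\ge p_d-hd+c_0}},
\end{equation}
and both sides have degree $p_d+O(1)$.
\end{Theorem}

The sum in \eqref{eq-GV} runs over a coset of a negative definite lattice. It
therefore produces theta series, which do not occur for a single surface. For the
$A_{N-1}$-fibrations over $\bP^1$, which engineer $SU(N)$ gauge theories, every pair
$(H,D)$ is dominant (Proposition \ref{prop-SUN}). For the resolution of
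$\bC^3/\bZ_5$ we work out the whole Mori cone in \S\ref{sec-examples}.

These results have three limits. We do not determine the best constant $c$ in
general. In non-regular directions we have only Theorems \ref{thm-degree} and
\ref{thm-step}. And we do not know whether \eqref{eq-GV} extends to pairs which are
not dominant.

Our proof uses Hilbert schemes of curves in place of Schur functions. The key step
compares the extensions of two sheaves in the two possible directions. This is the
basic mechanism of wall-crossing \cite{dm,pt,toda}, used here in an elementary form.
The unwanted extensions are matched in pairs by means of Bogomolov's theorem, in the
spirit of Reider's method \cite{reider}.

\subsection{Plan of the paper}

Section \ref{sec-pre} collects notation and known facts, and \S\ref{sec-degree}
contains the degree estimates. We prove Theorem \ref{intro-main} and treat local
$\bP^2$ in \S\ref{sec-leading}. Theorem \ref{intro-GV} and the examples are in
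\S\ref{sec-GV}. The sheaf-theoretic input, Proposition \ref{prop-key}, is proved in
\S\ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

This section fixes our conventions and translates $I(\beta)$ into a count of
subschemes.

\subsection{Toric Calabi--Yau threefolds}

The threefold $X$ is given by a regular unimodular triangulation of a convex lattice
polygon, and is projective over an affine toric variety. Lattice points $u$ give
smooth toric divisors $S_u$. These span $H^2(X)$ and satisfy $\sum_uS_u\sim0$ and
$K_u=S_u|_{S_u}$. The set $V$ consists of the interior points. If $u\notin V$, then
$S_u$ maps properly onto an affine variety of positive dimension, so every compact
divisor $\Gamma\subset S_u$ has $\Gamma^2\le0$.

Interior edges $e$ give compact toric curves $C_e$, with normal bundle
$\cO(m_e)\oplus\cO(m'_e)$, $m_e+m'_e=-2$. They generate the pointed cone $\NE(X)$.
We fix a norm $|\cdot|$ on $H_2(X,\bR)$ which on $\NE(X)$ is the degree with respect
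to an ample class.

For $v\in V$ we regard $H_2(S_v)$ as a subgroup of $H_2(X)$. A class on $S_v$ is
\emph{big} if it lies in the interior of the effective cone of $S_v$. A nef class is
big exactly when its square is positive. Since $S_v$ is toric, $K_v\le0$.

\subsection{Gromov--Witten and Gopakumar--Vafa invariants}\label{sec-GW}

By a \emph{curve} we mean a compact subscheme $C\subset X$ of dimension at most one.
Put $p(C)=-\chi(\cO_C)$, and let $\cH(\beta,m)$ be the Hilbert scheme of curves with
$[C]=\beta$ and $p(C)=m$. Its Euler number is the number of torus-fixed, or
\emph{monomial}, curves in it.

Define $\epsilon(\beta)=(-1)^{\sum_{u\in2\bZ^2}S_u\cdot\beta}$. Then
$\epsilon(C_e)=(-1)^{m_e}$. Indeed, consider the two triangles containing $e$. If
$m_e$ is even, their vertices opposite to $e$ are congruent modulo $2$. If $m_e$ is
odd, their four vertices represent the four classes modulo $2$.

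By \cite[\S4]{mnop}, a monomial curve $C$ with multiplicities $n_e$ contributes
$(-1)^{p(C)+\sum m_en_e}$ to the Donaldson--Thomas series. The
Gromov--Witten/Donaldson--Thomas correspondence \cite{mnop,moop} therefore reads
\begin{equation}\label{eq-MNOP}
M\cdot\tI(\beta)=\sum_me\big(\cH(\beta,m)\big)\,q^m,\qquad
M=\prod_{i\ge1}(1-q^{-i})^{-i\,e(X)}.
\end{equation}
Every curve degenerates inside $X$ to a monomial curve, under a general one-parameter
subgroup in the interior of the support of the fan. Hence
\begin{equation}\label{eq-degmax}
\deg I(\beta)=\max\{p(C):[C]=\beta\},
\end{equation}
where both sides are $-\infty$ if $\beta$ is not effective. Division by $M$
preserves an identity $f=g|_{q^{\ge m}}$.

Let $F(\beta)$ be the coefficient of $t^\beta$ in $\log\sum I(\beta)t^\beta$. The
Gopakumar--Vafa invariants are defined by
\[
F(\beta)=\sum_{k\mid\beta}\frac1kf_{\beta/k}(q^k),\qquad
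f_\beta(q)=\sum_{g\ge0}n^g_\beta(-1)^{g-1}(q^{1/2}-q^{-1/2})^{2g-2}.
\]
The last sum is finite \cite{konishi}. The transformed invariants of \cite{gz,wy} are
characterized by
\begin{equation}\label{eq-transformed}
\sum_{g\ge0}N^g_\beta\,(q^g-q^{-g-2})=-q\,[1]^2[2]\,f_\beta(q).
\end{equation}

\subsection{Residual curves}

Let $C$ be a curve and $S_u$ a toric divisor. The ideal of $C\cap S_u$ in $S_u$ is
uniquely of the form $\cI_Z(-\Gamma)$, with $\Gamma$ an effective divisor and $Z$ a
finite subscheme of length $\ell(Z)$. Put $\delta_u(C)=[\Gamma]$. The \emph{residual
curve} $\Res_uC\subset C$ has ideal $(\cI_C:\cI_{S_u})$. There is an exact sequence
\begin{equation}\label{eq-residual}
0\to\cI_{\Res_uC}(-S_u)\to\cI_C\to\cI_Z(-\Gamma)\to0.
\end{equation}
By generic flatness, these data depend constructibly on $C$.

\begin{Lemma}\label{lem-res}
Let $C$ be a curve, and let $v,w\in V$.
\begin{enumerate}
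\item With $\delta=\delta_u(C)$ and $C'=\Res_uC$ one has $[C]=\delta+[C']$ and
\[
p(C)=Q_u(\delta,[C'])-\ell(Z)+p(C').
\]
\item If $\widetilde C\subset C$, then $\delta_v(C)-\delta_v(\widetilde C)$ is
effective, of norm at most $|[C]-[\widetilde C]|$.
\item If $w\ne v$, then $0\le\delta_w(C)-\delta_w(\Res_vC)\le[S_v\cap S_w]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), apply Riemann--Roch to $0\to\cO_{C'}(-S_u)\to\cO_C\to\cO_{C\cap S_u}\to0$.
For (2), note that $\cI_{\widetilde C}/\cI_C$ surjects onto
$\cI_{\widetilde C}\cO_{S_v}/\cI_C\cO_{S_v}$. For (3), restrict the inclusions
$\cI_{S_v}\cI_{\Res_vC}\subset\cI_C\subset\cI_{\Res_vC}$ to $S_w$.
\end{proof}

\subsection{Two results on surfaces}

Let $S$ be a smooth projective surface. G\"ottsche's formula \cite{go} for the
Hilbert schemes of points, and its derivative, are
\begin{equation}\label{eq-Gottsche}
\sum_ze(S^{[z]})q^{-z}=\frac1{([\infty]!)^{e(S)}},\qquad
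\sum_zz\,e(S^{[z]})q^{-z}=\frac{e(S)\,\Sigma}{([\infty]!)^{e(S)}}.
\end{equation}

\begin{Theorem}[{Bogomolov; see \cite[Theorem 7.3.3]{hl}}]\label{thm-Bog}
Let $\cV$ be a torsion-free sheaf of rank two on $S$ with $4c_2(\cV)<c_1(\cV)^2$.
Then there is an exact sequence $0\to A\to\cV\to G\to0$, with $A$ and $G$
torsion-free of rank one, such that $c_1(A)-c_1(G)$ has positive square and positive
degree on ample classes. In particular $c_1(A)\ge c_1(G)$.
\end{Theorem}

\section{Degree Estimates}\label{sec-degree}

Here we determine the growth of $\deg I(\beta)$, and describe the curves which come
close to it.

\subsection{Optimal decompositions}

The function $\Phi$ is homogeneous of degree two and semialgebraic. It is continuous,
because the polytope in \eqref{eq-Phi} varies continuously with $\omega$
\cite[Theorem 10.5]{sch}.

\begin{Lemma}\label{lem-merge}
For each $v\in V$ let $x_{v,i}\ge0$ be finitely many real classes on $S_v$, with sum
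$x_v$. Suppose that $\omega-\sum_vx_v\in\NE(X)$. Then
$\half\sum_{v,i}x_{v,i}^2\le\Phi(\omega)$. If equality holds, then those $x_v$ which
are big form an optimal decomposition of $\omega$, and each of them has only one
nonzero summand $x_{v,i}$.
\end{Lemma}

\begin{proof}
Let $P_{v,i}\le x_{v,i}$ be the nef part of the Zariski decomposition. Then
\[
\sum_ix_{v,i}^2\le\sum_iP_{v,i}^2\le\Big(\sum_iP_{v,i}\Big)^2,
\]
which gives the inequality. In the case of equality, the $x_{v,i}$ are nef and
pairwise orthogonal, and $(x_v)$ is a maximizer. If $x_v^2>0$, then some summand has
positive square. The others vanish by the Hodge index theorem.
\end{proof}

In particular $\Phi$ is superadditive, and $\half x^2+\Phi(\omega-x)\le\Phi(\omega)$
whenever $x\ge0$ on some $S_v$ and $\omega-x\in\NE(X)$.

\begin{Lemma}\label{lem-regular}
Let $\omega\in\NE(X)$.
\begin{enumerate}
\item If the restriction of $\Phi$ to the smallest face containing $\omega$ is
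differentiable at $\omega$, then $\omega$ is regular. Hence in each face the
non-regular classes lie in a semialgebraic set of smaller dimension.
\item Let $\omega$ be regular and $v\in D\in\fD(\omega)$. Let $x_0,x_1\ge0$ be
classes on $S_v$ with big sum, such that $\omega-x_0-x_1\in\NE(X)$ and
\[
\half x_0^2+\half x_1^2+\Phi(\omega-x_0-x_1)\ge\Phi(\omega).
\]
Then $\{x_0,x_1\}=\{H_v,0\}$.
\item Let $\omega$ be regular and $v\in D\in\fD(\omega)$. Then $\omega-H_v$ is
regular, and $(H_w)_{w\in D\setminus\{v\}}$ is an optimal decomposition of it.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\sigma_v$ belong to an optimal decomposition and let $\xi\in H_2(S_v,\bR)$.
As $\sigma_v$ is big, $\sigma_v+t\xi\ge0$ for small $t$ of either sign. So
$\omega+t\xi$ stays in the face, and Lemma \ref{lem-merge} gives
\[
\Phi(\omega+t\xi)\ge\Phi(\omega)+t\,\sigma_v\xi+\half t^2\xi^2.
\]
Thus $\sigma_v\xi$ is the derivative of $\Phi$ along $\xi$, and this determines
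$\sigma_v$. A semialgebraic function is differentiable outside a semialgebraic set
of smaller dimension.

(2) Apply Lemma \ref{lem-merge} to $x_0$, $x_1$ and the members of an optimal
decomposition of $\omega-x_0-x_1$. Their sum on $S_v$ is big, so it equals $H_v$ and
has a single nonzero summand.

(3) We have $\Phi(\omega-H_v)\le\Phi(\omega)-\half H_v^2$, and
$(H_w)_{w\in D\setminus\{v\}}$ attains this bound. By Lemma \ref{lem-merge}, any
optimal decomposition of $\omega-H_v$ omits $v$, and becomes an optimal decomposition
of $\omega$ when $H_v$ is added. Regularity follows.
\end{proof}

\subsection{The degree of $I(\beta)$}

\begin{Theorem}\label{thm-degree}
For effective $\beta$ one has
$\Phi(\beta)-O(|\beta|^{3/2})\le\deg I(\beta)\le\Phi(\beta)+O(|\beta|)$.
\end{Theorem}

\begin{proof}
Let $C$ have class $\beta$. We dismantle $C$ by taking successive residuals. In a
\emph{first round} we use each $S_v$, $v\in V$, once. Afterwards, as long as the
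current curve has class $\gamma\ne0$, we use a toric divisor with
$S_u\cdot\gamma<0$. One exists, since the numbers $S_u\cdot\gamma$ have sum zero and
do not all vanish. Such a divisor contains a component of the curve, so the process
ends with a finite scheme, for which $p\le0$.

By Lemma \ref{lem-res}(1), a step which removes the class $\delta$ from a curve of
class $\gamma$ lowers $p$ by at most
$\half\delta^2-\half S_u\cdot\delta+S_u\cdot\gamma$. The last term is $O(|\beta|)$ in
the first round and negative afterwards. Also $\delta^2\le0$ if $u\notin V$, and the
norms of the removed classes add up to $|\beta|$. Let $L_v$ be the list of classes
removed along $S_v$. Then
\begin{equation}\label{eq-peel}
p(C)\le\half\sum_{v\in V}\sum_{\delta\in L_v}\delta^2+O(|\beta|).
\end{equation}
The upper bound follows from Lemma \ref{lem-merge} and \eqref{eq-degmax}.

For the lower bound, take a maximizer for $\Phi(\beta)$ and write
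$\sigma_v=\sum_{e\ni v}a_{e,v}C_e$ with $a_{e,v}\ge0$. Put $a_{e,u}=0$ for
$u\notin V$. Then $\beta=\sum x_eC_e$ with real $x_e\ge a_{e,v}+a_{e,v'}$, where
$v,v'$ are the ends of $e$. Since $\beta$ is effective, the proximity theorem of
integer programming \cite[Theorem 17.2]{sch} gives integers $n_e\ge0$ with
$\beta=\sum n_eC_e$ and $n_e=x_e+O(1)$. After decreasing the $a_{e,v}$ by $O(1)$, we
may assume that they are nonnegative integers with $a_{e,v}+a_{e,v'}\le n_e$.

Choose a Young diagram $\lambda_e$ of size $n_e$ which contains a row of length
$a_{e,v}$ along $S_v$ and a column of length $a_{e,v'}$ along $S_{v'}$, and whose
other boxes lie in the corner square of side $\lceil\sqrt{n_e}\rceil$. Let $C$ be
the Cohen--Macaulay monomial curve with these cross-sections. By \cite[\S4]{mnop},
\[
p(C)=\sum_e\sum_{(i,j)\in\lambda_e}(m_ei+m'_ej-1)+\sum_{\square}(r(\square)-1).
\]
Here $i,j\ge0$, and $m_e,m'_e$ are the squares of $C_e$ on $S_v,S_{v'}$. The second
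sum is over the boxes of $C$ at all vertices, and $r(\square)\ge1$ is the number of
legs containing $\square$. The edge $e$ contributes
$\half m_ea_{e,v}^2+\half m'_ea_{e,v'}^2+O(|\beta|^{3/2})$. A corner $C_e\cap C_{e'}$
of $S_v$ provides $a_{e,v}a_{e',v}$ boxes with $r\ge2$, and only $O(|\beta|)$ boxes
arise from more than one corner. Hence
$p(C)\ge\half\sum\sigma_v^2-O(|\beta|^{3/2})$.
\end{proof}

\subsection{Curves of almost maximal genus}

From now on we often work with sequences in which $d\to\infty$, and we suppress the
index. The word \emph{eventually} means for all but finitely many terms.

\begin{Lemma}\label{lem-stable}
Let $\omega$ be regular. Consider a sequence of collections of curves
$C_1,\dots,C_k$, where $k$ may vary, with
\[
\sum_j[C_j]=d\omega+o(d),\qquad \sum_jp(C_j)\ge\Phi(\omega)d^2-o(d^2).
\]
After passing to a subsequence, there is $D\in\fD(\omega)$ such that for each
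$v\in D$ some member $C_{j(v)}$ satisfies $\delta_v(C_{j(v)})/d\to H_v$. If $k=1$,
then in addition $\delta_v(C_1)/d$ tends to a class which is not big for each
$v\notin D$.
\end{Lemma}

\begin{proof}
Dismantle each $C_j$ as above and join the lists $L_v$. Let $y_v$ be a member of
$L_v$ of largest norm. By Lemma \ref{lem-res}(2) we may take it from a first round.
By Lemma \ref{lem-res}(3) it then equals $\delta_v(C_{j(v)})+O(1)$ for some $j(v)$.

Let $P_v$ be the sum of the nef parts of the other members of $L_v$. The sum of the
squares of these members is at most $P_v^2$, and it is also $O(|y_v|\,d)$. Pass to a
subsequence on which $y_v/d$ tends to some $x_v$ and $P_v/d$ converges. Put
$\tau_v=\lim P_v/d$ if $x_v\ne0$, and $\tau_v=0$ otherwise. Then \eqref{eq-peel}
gives
\[
\half\sum_v(x_v^2+\tau_v^2)\ge\Phi(\omega),\qquad
\omega-\sum_v(x_v+\tau_v)\in\NE(X).
\]
By Lemma \ref{lem-merge}, the set $D$ of those $v$ for which $x_v+\tau_v$ is big lies
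in $\fD(\omega)$. For $v\in D$ we have $x_v\ne0$, hence $\tau_v=0$ and $x_v=H_v$. For
$v\notin D$ the class $x_v$ is not big.
\end{proof}

\section{Leading Terms of the Gromov--Witten Series}\label{sec-leading}

We first state the formula which removes one divisor. We then iterate it, and finally
specialize it to local $\bP^2$.

\subsection{Removing one divisor}\label{sec-step}

Fix $\beta\in H_2(X,\bZ)$ and $v\in V$, and write $S,K,Q$ for $S_v,K_v,Q_v$. A
\emph{cutoff} is a set $U$ of real classes $\delta\ge0$ on $S$ such that
$\delta'\ge\delta\in U$ implies $\delta'\in U$.

Let $\delta_0,\delta_1\in\half H_2(S,\bZ)$, where $\delta_1\ge0$ and
$\delta_0+\delta_1$ is an integral class in $U$. Put
\[
\mu(\delta_0,\delta_1)=Q(\delta_0,\beta-\delta_0)+Q(\delta_1,\beta-\delta_0-\delta_1)
+\deg I(\beta-\delta_0-\delta_1).
\]
We call such a pair \emph{critical} if one of the following holds:
\begin{enumerate}
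\item[(a)] $\delta_0\in U$, and either $\delta_1+K\in U$ or
$\delta_1+K\not\le\delta_0$;
\item[(b)] $\delta_0\notin U$ and $\delta_1+K\le\delta_0$.
\end{enumerate}
In both cases $\delta_0\ge K$, so only finitely many critical pairs have
$\mu>-\infty$. Let $m_1(\beta,U)$ be the maximum of $\mu$ over the critical pairs.
An empty maximum is $-\infty$.

Fix also an integer $m$. A \emph{datum} $(\delta,Z,C')$ consists of an integral class
$\delta\in U$, a finite subscheme $Z\subset S$ and a curve $C'$, such that
\begin{equation}\label{eq-datum}
[C']=\beta-\delta,\qquad Q(\delta,\beta-\delta)-\ell(Z)+p(C')=m.
\end{equation}
No incidence condition is imposed. By \eqref{eq-degmax} the data form a scheme of
finite type. A set $\cP$ of curves, constructible in each Hilbert scheme, is
\emph{compatible} if, for any two data $(\delta,Z,C')$ and
$(\tilde\delta,\widetilde Z,\widetilde C)$ with $\widetilde C\subset C'$, it contains
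both or neither of $C'$ and $\widetilde C$.

\begin{Proposition}\label{prop-key}
Let $m>m_1(\beta,U)$ and let $\cP$ be compatible. Then the Euler number of
\begin{equation}\label{eq-set}
\{C\in\cH(\beta,m):\delta_v(C)\in U,\ \Res_vC\in\cP\}
\end{equation}
is the coefficient of $q^m$ in
\[
\sum_{\delta\in U\cap H_2(S,\bZ)}W_v(\delta,\beta-\delta)
\sum_{m'}e\big(\cP\cap\cH(\beta-\delta,m')\big)q^{m'}.
\]
\end{Proposition}

The proof is given in \S\ref{sec-proof}. Let $m_0(\beta,U)$ be the maximum of $p(C)$
over the curves of class $\beta$ with $\delta_v(C)\notin U$. Taking for $\cP$ the set
of all curves and using \eqref{eq-MNOP}, we obtain the following.

\begin{Theorem}\label{thm-step}
For every class $\beta$, every compact divisor $S_v$ and every cutoff $U$,
\[
\tI(\beta)=\sum_{\delta\in U\cap H_2(S_v,\bZ)}W_v(\delta,\beta-\delta)\,
\tI(\beta-\delta)\ \Big|_{q^{>\max\{m_0(\beta,U),\,m_1(\beta,U)\}}}.
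\]
\end{Theorem}

\subsection{The structural formula}

\begin{Theorem}\label{thm-main}
For every regular $\omega$ with $\Phi(\omega)>0$ there is $c>0$ such that
\eqref{eq-main} holds for all $d\ge1/c$ and all effective $\beta$ with
$|\beta-d\omega|\le cd$.
\end{Theorem}

\begin{proof}
Call a sequence $(d,\beta,m)$ \emph{extremal for $\omega$} if $\beta/d\to\omega$ and
$\liminf m/d^2\ge\Phi(\omega)$. For $D\in\fD(\omega)$ let $R_D(\beta)$ be the inner
sum in \eqref{eq-main}, and put
\[
\cP_D=\{C:\delta_v(C)\ge dH_v/2\text{ for all }v\in D\}.
\]
By Theorem \ref{thm-degree} and Lemma \ref{lem-merge},
\begin{equation}\label{eq-degR}
\deg R_D(\beta)\le\Phi(\beta)+O(|\beta|).
\end{equation}

We use the following observation several times. If $\delta_v(C)/d\to H_v$, then
eventually $\delta_v(C)\ge dH_v/2$, because $H_v$ is big. If $\delta_v(C)/d$ tends to
a class which is not big, then this inequality eventually fails. For curves in
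$\cH(\beta,m)$ along an extremal sequence, Lemma \ref{lem-stable} shows that every
limit point of $\delta_v(C)/d$ is of one of these two kinds.

\smallskip
\emph{Claim. Let $\omega$ be any regular class and $D\in\fD(\omega)$. Along an
extremal sequence, $e(\cP_D\cap\cH(\beta,m))$ eventually equals the coefficient of
$q^m$ in $M\cdot R_D(\beta)$.}
\smallskip

We argue by induction on $|D|$. For $D=\emptyset$ the Claim is \eqref{eq-MNOP}.
Otherwise let $v=\min D$, $D'=D\setminus\{v\}$ and
$U=\{\delta:\delta\ge dH_v/2\}$. We check the hypotheses of Proposition
\ref{prop-key} for $\cP=\cP_{D'}$.

Suppose that $m\le\mu(\delta_0,\delta_1)$ for critical pairs along a subsequence. We
may assume that $\delta_i/d\to x_i$. Then $x_0,x_1\ge0$ and $x_0+x_1\ge H_v/2$.
Theorem \ref{thm-degree} and Lemma \ref{lem-regular}(2) give
$\{x_0,x_1\}=\{H_v,0\}$. In case (a) we have $x_0\ge H_v/2$, and in case (b) we have
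$x_0\ge x_1$. So $x_0=H_v$ and $x_1=0$. But then eventually $\delta_0\in U$,
$\delta_1+K\notin U$ and $\delta_1+K\le\delta_0$, so the pair is not critical. Hence
eventually $m>m_1(\beta,U)$.

Lemma \ref{lem-regular}(2) with $x_1=0$, and Lemma \ref{lem-regular}(3), also give:
\begin{itemize}
\item[$(*)$] if $\delta\in U$ and
$m-Q(\delta,\beta-\delta)\le m'\le\Phi(\beta-\delta)+O(d)$, then $\delta/d\to H_v$,
and $(d,\beta-\delta,m')$ is extremal for the regular class $\omega-H_v$.
\end{itemize}
This applies to every sequence of data, with $m'=p(C')$. For two data with
$\widetilde C\subset C'$ we therefore have $[C']-[\widetilde C]=o(d)$. Lemma
\ref{lem-res}(2) gives $\delta_w(C')-\delta_w(\widetilde C)=o(d)$ for $w\in D'$. By
the observation, applied to $\omega-H_v$, the set $\cP_{D'}$ is eventually
compatible. In the same way, Lemma \ref{lem-res}(3) shows that the set
\eqref{eq-set} is eventually $\cP_D\cap\cH(\beta,m)$.

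Now compare Proposition \ref{prop-key} with the identity
\[
R_D(\beta)=\sum_{\delta\in U\cap H_2(S_v,\bZ)}
W_v(\delta,\beta-\delta)\,R_{D'}(\beta-\delta).
\]
If the Claim failed along a subsequence, there would be $\delta\in U$ and
$m'\ge m-Q(\delta,\beta-\delta)$ for which $e(\cP_{D'}\cap\cH(\beta-\delta,m'))$
differs from the coefficient of $q^{m'}$ in $M\cdot R_{D'}(\beta-\delta)$. One of the
two numbers is nonzero, so $m'\le\Phi(\beta-\delta)+O(d)$ by Theorem
\ref{thm-degree} and \eqref{eq-degR}. By $(*)$ this contradicts the induction
hypothesis. The Claim is proved.

No member of $\fD(\omega)$ contains another, since $\sum_{v\in D}H_v^2$ is the same
for all of them. So Lemma \ref{lem-stable} and the observation show that, along an
extremal sequence, every curve in $\cH(\beta,m)$ eventually lies in exactly one
$\cP_D$. Hence $M\cdot\tI(\beta)$ and $M\sum_DR_D(\beta)$ eventually have the same
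coefficient of $q^m$.

If the theorem were false, letting $c\to0$ would give a sequence with
$\beta/d\to\omega$ and $m\ge\deg I(\beta)-o(d^2)$ for which these coefficients
differ. This sequence is extremal, by Theorem \ref{thm-degree} and the continuity of
$\Phi$. This is a contradiction.
\end{proof}

\subsection{The case of local $\bP^2$}

\begin{Corollary}\label{cor-P2}
Formula \eqref{eq-WY} holds for all $d\ge2$ and $k\ge1$.
\end{Corollary}

\begin{proof}
Identify classes with their degrees, so that $K=-3$. The term with index $a$ in
\eqref{eq-WY} is $(-1)^dW(d-a,a)\tI(a)$. The successive residuals of a curve $C$ of
degree $d$ along $\bP^2$ remove degrees $d_0\ge d_1\ge\cdots$ with sum $d$. By Lemma
\ref{lem-res}(1),
\begin{equation}\label{eq-P2bound}
\half d(d-3)-p(C)\ge\sum_{i<j}d_id_j+3\sum_ii\,d_i .
\end{equation}
Since plane curves have $p=\half d(d-3)$, this gives $\deg I(d)=\half d(d-3)$.

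Assume first that $k\le(d+3)/2$, and let $U=\{\delta>d-k\}$. By Theorem
\ref{thm-step} it suffices to show that $m_0$ and $m_1$ are at most
$\half d(d-3)-k(d+3-k)$.

For $m_0$, let $a=d-d_0\ge k$. The right side of \eqref{eq-P2bound} is at least
$a(d+3-a)$, which suffices if $a\le(d+3)/2$. Since $\sum d_i^2\le d_0d$, it is also
at least $a(d/2+3)$. This exceeds $(d+3)^2/4$ if $a>(d+3)/2$.

For $m_1$, a critical pair of type (a) has $\delta_0,\delta_1-3\in U$. Then
$\delta_0+\delta_1>2(d-k)+3\ge d$, so $\mu=-\infty$. For type (b), put
$a=d-\delta_0$ and $b=a-\delta_1$. We may assume that $0\le b<k$, and we have
$k\le a\le(d+3+b)/2$. Moreover
\[
\half d(d-3)-\mu(\delta_0,\delta_1)=a(d+3-a)+b(a+3-b).
\]
This increases with $a$ on the given interval, so it is at least $k(d+3-k)$.

If $k>(d+3)/2$, use the formula for $k_0=\lfloor(d+3)/2\rfloor$. For $k_0\le a\le k$
we have $a(d+3-a)\ge k(d+3-k)$. So neither its error term nor the added terms reach
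the stated range.
\end{proof}

\section{Leading Terms of the Transformed Gopakumar--Vafa Invariants}\label{sec-GV}

For a dominant pair, the terms with $\alpha\ne0$ in \eqref{eq-main} and all
disconnected contributions lie about $hd$ or more below the top degree. This leaves a
closed formula.

\subsection{The theta series formula}

\begin{Theorem}\label{thm-GV}
Let $(H,D)$ be dominant with $S_D$ connected, and let $\beta=dH\cdot S_D+\beta_0$ as
in Theorem \ref{intro-GV}. Then \eqref{eq-GV} holds for some $c_0$ and all large $d$,
and both sides have degree $p_d+O(1)$.
\end{Theorem}

\begin{proof}
Put $\omega=H\cdot S_D$, so that $H_v=H|_{S_v}$. Consider the lattice
\[
\Lambda=\ker\Big(\bigoplus_{v\in D}H_2(S_v,\bZ)\to H_2(X,\bZ)\Big)
\]
with the form $\sum\xi_v^2$. It is negative definite. Otherwise there is a nonzero
$\xi\in\Lambda\otimes\bR$ with $\sum\xi_v^2\ge0$. Since $\sum H_v\xi_v=0$, Lemma
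\ref{lem-merge} would make $(H_v+t\xi_v)$ a second optimal decomposition for small
$t$.

Let $\beta=\alpha+\sum_{v\in D}\delta_v$, and write $\delta_v=dH_v+\xi_v$. Then
$\sum\xi_v=\beta_0-\alpha$. By definiteness there is $c_1>0$ with
\begin{equation}\label{eq-definite}
\sum_v\xi_v^2\le-c_1\sum_v|\xi_v|^2+O(1+|\alpha|^2).
\end{equation}
Expanding the definition of $Q_v$ gives
\begin{equation}\label{eq-exponent}
\sum_vQ_v(\delta_v,\alpha+\delta_{>v})
=p_d-dH\cdot\alpha+\sum_vQ_v(\xi_v,\alpha+\xi_{>v}).
\end{equation}
Let $\Theta$ be the sum in \eqref{eq-GV}. Taking $\alpha=0$, we see that $\Theta$
converges as a Laurent series. The top coefficient of each summand is a polynomial in
$d$ with leading term $\prod_v\half H_v^2d^2$. So there is no cancellation in the top
degree for large $d$, and $\deg\Theta=p_d+O(1)$.

\smallskip
\emph{Step 1: from $\Theta$ to $\tI(\beta)$.} Consider a sequence of terms of
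\eqref{eq-main} of degree at least $p_d-hd$. By Lemma \ref{lem-merge} this degree is
at most $\half\delta_v^2+\Phi(\beta-\delta_v)+O(d)$ for each $v$. Lemma
\ref{lem-regular}(2) gives $\delta_v/d\to H_v$, so $\alpha=o(d)$. By
\eqref{eq-definite}, \eqref{eq-exponent} and $\deg I(\alpha)=O(|\alpha|^2)$, the
degree of the term is at most
\[
p_d-dH\cdot\alpha+O(1+|\alpha|^2).
\]
For $0\ne\alpha=o(d)$ this is at most $p_d-hd+O(1)$. The terms of $\Theta$ which
violate $\delta_v\ge dH_v/2$ have $|\xi_v|$ at least a fixed multiple of $d$, so they
lie quadratically below $p_d$. Theorem \ref{thm-main} now gives
$\deg(\tI(\beta)-\Theta)\le p_d-hd+O(1)$.

\smallskip
\emph{Step 2: from $I(\beta)$ to $F(\beta)$.} The difference $F(\beta)-I(\beta)$ is a
linear combination of products $I(\beta_1)\cdots I(\beta_k)$ with $k\ge2$,
$\beta_j\ne0$ and $\sum\beta_j=\beta$. By \eqref{eq-degmax}, the degree of such a
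product is $\sum p(C_j)$ for suitable curves $C_j$ of class $\beta_j$.

Suppose that this degree is at least $p_d-hd$ along a sequence. Pass to a subsequence
and choose $j(v)$ as in Lemma \ref{lem-stable}. Take successive residuals of $C_j$
along those $S_v$ for which $j(v)=j$, in increasing order. By Lemma
\ref{lem-res}(3) this removes classes $\delta_v=dH_v+o(d)$. It leaves curves of total
class $\alpha=o(d)$. Lemma \ref{lem-res}(1) yields the same terms as
\eqref{eq-exponent}, up to $O(|\alpha|)$, except that $S_v\cdot\delta_w$ is absent
when $j(v)\ne j(w)$. By \eqref{eq-definite},
\[
\sum_jp(C_j)\le p_d-dH\cdot\alpha
-d\sum_{\substack{v<w\\ j(v)\ne j(w)}}HS_vS_w+O(1+|\alpha|^2).
\]
If $\alpha=0$, then $v\mapsto j(v)$ is onto $\{1,\dots,k\}$. As $S_D$ is connected,
the last sum is then at least $h$. In every case
$\deg(F(\beta)-I(\beta))\le p_d-hd+O(1)$.

\smallskip
\emph{Step 3: from $F(\beta)$ to $f_\beta$.} By M\"obius inversion,
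$f_\beta-F(\beta)$ is a linear combination of the series $F(\beta/k)$ evaluated at
$q^k$, with $k\ge2$. By Theorem \ref{thm-degree} and superadditivity, these have
degree at most $\Phi(\beta)/k+O(d)$. They do not reach our range. The theorem now
follows from \eqref{eq-transformed}.
\end{proof}

By \eqref{eq-exponent}, $q^{-p_d}\Theta$ is a polynomial in $d$ of degree $2|D|$. Its
coefficients are built from $[\infty]!$, the Eisenstein series $\Sigma$, and theta
series of a coset of $\Lambda$ with polynomial weights.

\subsection{Examples}\label{sec-examples}

Let $N\ge2$ and $0\le s\le2N$. The \emph{$A_{N-1}$-fibration} over $\bP^1$ is given
by the lattice points $(0,0),\dots,(N,0),(0,1),(s,-1)$, with the triangulation which
contains the $N$ horizontal unit segments.

\begin{Proposition}\label{prop-SUN}
On an $A_{N-1}$-fibration over $\bP^1$, every pair $(H,D)$ is dominant.
\end{Proposition}

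\begin{proof}
For $0<v<N$, the divisor $S_v$ is a Hirzebruch surface with fibre $f_v$ and disjoint
sections $B_{v-1},B_v$, where $B_v-B_{v-1}=(2v-s)f_v$. Choose $0\le j<N$ with
$2j\le s\le2j+2$. Then $B=B_j$ has nonpositive square on each $S_v$ containing it.
The classes $B,f_1,\dots,f_{N-1}$ form a basis of $H_2(X)$ and generate $\NE(X)$.

The tuples $(\xi_v)_{v\in V}$ whose sum is a multiple of $B$ form a space of
dimension $N-1$. An orthogonal basis consists of the class $B$ on each $S_v$
containing it, and the vectors
\[
r_i=(B_i,-B_i)\in H_2(S_i)\oplus H_2(S_{i+1}),\qquad 0<i<N-1,\quad i\ne j.
\]
Each $r_i$ has square $-2$. So $\sum\xi_v^2\le0$ on this space. On the subspace
$\sum\xi_v=0$ the form is negative definite, since all the $r_i$ with $0<i<N-1$ form
an orthogonal basis of it.

Let $\sigma_v$ be nef, with $H\cdot S_D-\sum\sigma_v=tB+\sum t_vf_v$ and
$t,t_v\ge0$. Put $x_v=\sigma_v+t_vf_v$. Let $\xi_v=x_v-H|_{S_v}$ for $v\in D$, and
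$\xi_v=x_v$ otherwise. Then $\sum\xi_v=-tB$, and
\[
\sum\sigma_v^2\le\sum x_v^2
=H^2S_D+\sum\xi_v^2-2H\cdot\Big(tB+\sum_{v\notin D}x_v\Big)\le H^2S_D.
\]
Equality forces $t=0$, then $\xi=0$, and then $t_v=0$ for all $v$.
\end{proof}

For a second example, let $X$ be the crepant resolution of $\bC^3/\bZ_5$ with weights
$(1,1,3)$. Its compact divisors are $S_1=\bP^2$ and $S_2=\mathbb F_3$, which meet in
a line $l$. The Mori cone is generated by $l$ and the fibre $f$ of $S_2$. For
$\omega=al+bf$ with $a>0$, it suffices in \eqref{eq-Phi} to take $\sigma_1=(a-k)l$
and $\sigma_2=kl+bf$, with $0\le k\le\min\{a,b/3\}$. The function to be maximized is
$\half a^2+k(b-a)-k^2$. So the optimal decomposition is always unique, and
\[
\Phi(al+bf)=
\begin{cases}
\half a^2, & b\le a,\quad D=\{1\},\\
\half a^2+\tfrac14(b-a)^2, & a<b<3a,\quad D=\{1,2\},\\
ab-\tfrac32a^2, & b\ge3a,\quad D=\{2\}.
\end{cases}
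\]
Thus Theorem \ref{thm-main} applies in every direction with $a>0$. The middle chamber
consists of the classes $H\cdot(S_1+S_2)$ with $H$ real and ample. There, for
$\beta=al+bf$, the right side of \eqref{eq-GV} is
\begin{multline*}
\frac{(-1)^{a-1}q^{\frac12(a-1)(a-2)}[1]^2[2]}{([\infty]!)^7}
\sum_{k\in\bZ}q^{k(b-a-1-k)}\Big(\binom{a-k+2}{2}-b+3k-3\Sigma\Big)\\
\cdot\Big((k+1)\big(b+1-\tfrac32k\big)-4\Sigma\Big).
\end{multline*}

\section{Proof of Proposition \ref{prop-key}}\label{sec-proof}

We keep the notation of \S\ref{sec-step} and assume that $m>m_1(\beta,U)$. Only the
results of \S\ref{sec-pre} are used.

All sheaves live on a smooth projective toric compactification $\overline X$ of $X$.
A torsion-free sheaf of rank one with determinant $\cO(-jS)$ is isomorphic to
$\cI_C(-jS)$ for a unique subscheme $C$ of dimension at most one. Each such $C$ below
agrees outside $S$ with a curve in $X$, so it is itself a curve in $X$. A nonzero map
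$\cI_C(-jS)\to\cI_{\widetilde C}(-jS)$ exists only if $\widetilde C\subset C$, and it
is then a multiple of the inclusion.

To a datum $(\delta,Z,C')$ we attach the sheaves
\[
F=\cI_{C'}(-S),\qquad G=\cI_Z\otimes\cO_S(-\delta),
\]
where $\cI_Z\subset\cO_S$. Both have only scalar automorphisms. By Riemann--Roch, the
conditions \eqref{eq-datum} say that
\begin{equation}\label{eq-class}
\ch_2(F\oplus G)=-\beta,\qquad \chi(F\oplus G)=\chi(\cO_{\overline X})+m.
\end{equation}
So they depend only on the class of $F\oplus G$ in $K$-theory.

\subsection{Two spaces of extensions}

\begin{Lemma}\label{lem-hom}
Let $(\delta,Z,C')$ be a datum and $\delta'=\delta_v(C')$. Then $\delta'+K\le\delta$.
Moreover $\Hom(F,G_1)=0$ for every torsion-free sheaf $G_1$ of rank one on $S$ with
$-c_1(G_1)\in U$.
\end{Lemma}

\begin{proof}
Lemma \ref{lem-res}(1) for $C'$, together with \eqref{eq-degmax}, gives
$m\le\mu(\delta,\delta')$. So $(\delta,\delta')$ is not critical, which means that
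$\delta'+K\le\delta$ and $\delta'+K\notin U$. A nonzero map $F\to G_1$ factors
through the torsion-free quotient of $F|_S$, whose first Chern class is
$-\delta'-K$. It would give $\delta'+K\ge-c_1(G_1)$, and hence $\delta'+K\in U$.
\end{proof}

Over the set of data with $C'\in\cP$, let $\cA$ and $\cB$ be the constructible
families of projective spaces with fibres $\bP\Ext^1(G,F)$ and $\bP\Ext^1(F,G)$.
Their points are the isomorphism classes of nonsplit exact sequences
\[
\cA:\quad0\to F\to E\to G\to0,\qquad\qquad
\cB:\quad0\to G\to E\to F\to0.
\]
We have $\Hom(G,F)=0$ since $F$ is torsion-free, and $\Hom(F,G)=0$ by Lemma
\ref{lem-hom}. The canonical bundle of $\overline X$ is trivial near $S$. So Serre
duality and Riemann--Roch give
\begin{align*}
\dim\Ext^1(G,F)-\dim\Ext^1(F,G)&=\chi(F,G)\\
&=1+\half\delta(\delta-K)-S\cdot(\beta-\delta)-\ell(Z).
\end{align*}
Integrate this over the data with respect to the Euler number. By
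\eqref{eq-Gottsche}, $e(\cA)-e(\cB)$ is the coefficient of $q^m$ in Proposition
\ref{prop-key}.

Write $\cA=\cA_0\sqcup\cA_1$, where $\cA_0$ is the locus on which $E$ is
torsion-free. On $\cA_0$ we have $E\cong\cI_C$ with $C\in\cH(\beta,m)$, by
\eqref{eq-class}. The surjection $E\to G$ identifies $G$ with the torsion-free
quotient of $\cI_C|_S$, so the sequence is \eqref{eq-residual}. Conversely, every
curve in \eqref{eq-set} gives a point of $\cA_0$. Thus $\cA_0$ is in bijection with
\eqref{eq-set}.

It remains to construct a bijection $\cA_1\to\cB$. Both bijections match points
through isomorphisms of the sheaves $E$. Their graphs are therefore constructible,
and they preserve Euler numbers.

\subsection{An injection from $\cA_1$ to $\cB$}

Take a point of $\cA_1$, and let $T\ne0$ be the torsion subsheaf of $E$. It injects
into $G$, so $T\cong\cI_{\widetilde Z}\otimes\cO_S(-\tilde\delta)$ with
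$\tilde\delta\ge\delta$. The quotient $\widetilde F=E/T$ has determinant $\cO(-S)$
and contains $F$, so $\widetilde F\cong\cI_{\widetilde C}(-S)$ with
$\widetilde C\subset C'$. By \eqref{eq-class},
$(\tilde\delta,\widetilde Z,\widetilde C)$ is a datum. By compatibility,
$\widetilde C\in\cP$.

The sequence
\begin{equation}\label{eq-torsion}
0\to T\to E\to\widetilde F\to0
\end{equation}
does not split. If it did, the composite $\widetilde F\to E\to G$ would vanish by
Lemma \ref{lem-hom}. Then $T\to G$ would be an isomorphism, and the original sequence
would split. So \eqref{eq-torsion} is a point of $\cB$.

Suppose that $E$ has two presentations $0\to F_i\to E\to G_i\to0$ in $\cA_1$. By Lemma
\ref{lem-hom} the maps $F_1\to G_2$ and $F_2\to G_1$ vanish. So $F_1=F_2$ inside $E$,
and the two points coincide. Hence $\cA_1\to\cB$ is injective.

\subsection{Surjectivity}

Let \eqref{eq-torsion} be any point of $\cB$, with datum
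$(\tilde\delta,\widetilde Z,\widetilde C)$. We must find a suitable quotient $G$ of
$E$.

\smallskip
\emph{Step 1: a sheaf of rank two on $S$.} Since $\widetilde F$ is torsion-free, the
sequence $0\to T\to E|_S\to\widetilde F|_S\to0$ is exact. So $E|_S$ has rank two and
first Chern class $-K-\tilde\delta$. Let $\cV$ be its quotient by its torsion
subsheaf on $S$. Then $T$ injects into $\cV$, so the kernel of $E\to\cV$ is
torsion-free. This kernel has determinant $\cO(-2S)$, and we write it as
$\cI_{C''}(-2S)$. It contains the image of $E(-S)\to E$, which is
$\cI_{\widetilde C}(-2S)$. The quotient of these two sheaves is the torsion of
$E|_S$. Hence $[\widetilde C]-[C'']$ is an effective class on $S$. Putting
$\gamma=\tilde\delta+[\widetilde C]-[C'']$, we get
\[
\gamma\ge\tilde\delta,\qquad \gamma\in U,\qquad
c_1(\cV)=-K-\gamma,\qquad [C'']=\beta-\gamma.
\]
By \eqref{eq-class},
\[
m=\chi(\cV)-\chi(\cO_{2S})+2S\cdot(\beta-\gamma)+p(C'').
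\]
Write $P(x)=1+\half x(x-K)$, so that $\chi(\cO_{2S})=P(0)+P(-K)$. For any splitting
$\gamma=\delta_0+\delta_1$, a direct expansion gives
\[
P(-\delta_0)+P(-K-\delta_1)-\chi(\cO_{2S})+2S\cdot(\beta-\gamma)
=Q(\delta_0,\beta-\delta_0)+Q(\delta_1,\beta-\gamma).
\]
Since $p(C'')\le\deg I(\beta-\gamma)$ and $m>m_1(\beta,U)$, we conclude:
\begin{equation}\label{eq-notcritical}
\text{if }\ \chi(\cV)\le P(-\delta_0)+P(-K-\delta_1),\ \text{ then }
(\delta_0,\delta_1)\text{ is not critical.}
\end{equation}

\smallskip
\emph{Step 2: $\cV$ is unstable.} Take $\delta_0=\half(\gamma+K)$ and
$\delta_1=\half(\gamma-K)\ge0$. Then $\delta_1+K=\delta_0$, so this pair is critical
whether or not $\delta_0\in U$. By Riemann--Roch,
\[
\chi(\cV)=2P\big(\half c_1(\cV)\big)-\tfrac14\big(4c_2(\cV)-c_1(\cV)^2\big).
\]
So \eqref{eq-notcritical} forces $4c_2(\cV)<c_1(\cV)^2$.

Let $0\to A\to\cV\to G\to0$ be given by Theorem \ref{thm-Bog}. From now on define
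$\delta_0,\delta_1$ by $c_1(G)=-\delta_0$ and $c_1(A)=-K-\delta_1$. Then
\begin{equation}\label{eq-Bogsplit}
\delta_0+\delta_1=\gamma,\qquad \delta_1+K\le\delta_0,\qquad
\chi(\cV)\le P(-\delta_0)+P(-K-\delta_1).
\end{equation}

\smallskip
\emph{Step 3: $\delta_0$ lies in $U$.} We first check that $\delta_1\ge0$. Put
$\delta'=\delta_v(\widetilde C)$. The sheaf $\cV$ surjects onto the torsion-free
quotient $G'$ of $\widetilde F|_S$, and $c_1(G')=-K-\delta'$. If $A\to G'$ is nonzero,
then $\delta_1\ge\delta'\ge0$. Otherwise $G\cong G'$, and Lemma \ref{lem-hom} gives
\[
\delta_1=\gamma-\delta'-K\ge\tilde\delta-\delta'-K\ge0.
\]
If $\delta_0\notin U$, the pair $(\delta_0,\delta_1)$ would now be critical of type
(b). This contradicts \eqref{eq-notcritical} and \eqref{eq-Bogsplit}.

\smallskip
\emph{Step 4: conclusion.} By Step 3 and Lemma \ref{lem-hom}, the surjection $E\to G$
does not factor through $\widetilde F$. So $T\to G$ is nonzero, and hence injective.
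The kernel of $E\to G$ is therefore torsion-free, of the form $F=\cI_{C'}(-S)$ with
$\widetilde C\subset C'$. By \eqref{eq-class}, the sheaves $F$ and $G$ come from a
datum. By compatibility, $C'\in\cP$.

If $0\to F\to E\to G\to0$ were split, then $T\to G$ would be an isomorphism, and
\eqref{eq-torsion} would split too. So this sequence is a point of $\cA_1$, and it
maps to the given point of $\cB$. Thus $e(\cA_1)=e(\cB)$, and
$e(\cA_0)=e(\cA)-e(\cB)$. This proves Proposition \ref{prop-key}. \qed

\end{document}
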